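# Cubature on Wiener space of growing degree: Optimal error bounds without time stepping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we analyse cubature formulae on Wiener space that are applied once, on the whole time interval, to a stochastic differential equation with smooth bounded vector fields. We prove that every formula of degree $m$ whose paths have a rough path norm of polynomial size in $m$ has an error of order $m^{-r/2}$ on test functions of Hölder regularity $r$. Neither analyticity nor nondegeneracy is assumed. The order is optimal for every $r>0$, and without a bound on the paths there are formulae of all degrees whose error stays away from zero. The estimate is a special case of a quantitative result on the moment problem for the expected signature. As a second application, we obtain the same order for equations driven by random walks with $m$-wise independent steps, uniformly in the number of steps.

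## 1. Introduction

Expectations $\mathbb E[f(X_1)]$ of solutions of stochastic differential equations are usually computed by Monte Carlo simulation. A deterministic alternative is *cubature on Wiener space*, introduced by Lyons and Victoir [21]; see also Kusuoka [18]. It replaces Wiener measure by finitely many weighted paths whose iterated integrals have the correct expectations up to a degree $m$. The established error theory keeps $m$ fixed and applies the formula on each interval of a fine partition; see, for instance, [2, 5, 19, 21].

Formulae of high degree have become available only recently [15, 17]. Koepernik, Coxon and Foster [17] reach $m=19$, use their formulae on the whole time interval at once, and observe errors far below those of Monte Carlo. They also prove asymptotic correctness under additional assumptions, by means of the universal limit theorem. This leads to a question that is classical for Gauss quadrature: does the error on a fixed interval tend to zero as $m\to\infty$, and how fast? The estimate of [21] gives no answer, since it involves derivatives of order $m$ and a constant that depends on the formula.

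The question is also the quantitative form of a moment problem. By Fawcett [12] and Chevyrev and Lyons [7], the law of the Brownian signature is determined by its expectation; see also [8]. These are uniqueness results. Rates for truncated signature expansions were obtained recently in [1, 16], but an approximation in mean with respect to the driving process does not control a finitely supported measure. To our knowledge, no rate in $m$ was known for general smooth equations.

In this article, we determine the optimal rate under a mild bound on the paths, and we show that some such bound is needed.

Throughout, $V_0,\dots,V_d:\mathbb R^n\to\mathbb R^n$ are smooth and bounded, with bounded derivatives of all orders. For $x_0\in\mathbb R^n$ and a driving path $\omega=(\omega^0,\dots,\omega^d)$ with $\omega^0_t=t$, we denote by $X$ the solution of
$$X_t=x_0+\sum_{i=0}^d\int_0^tV_i(X_s)\,\mathrm d\omega^i_s,\qquad t\in[0,1].\tag{1.1}$$

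### 1.1. Signatures and cubature formulae

For a word $w=w_1\cdots w_j$ in the letters $0,\dots,d$, let $|w|=j$ be its length, and let its degree $\|w\|$ be $j$ plus the number of zeros in $w$. We set
$$S^w_{s,t}=\int_{s<t_1<\dots<t_j<t}\mathrm d\omega^{w_1}_{t_1}\cdots\mathrm d\omega^{w_j}_{t_j},\qquad S^w=S^w_{0,1}.$$
Fix $\alpha=2/5$. Let $\mathcal P$ be the set of piecewise linear paths with $\omega_0=0$ and $\omega^0_t=t$, and let $\Omega$ be its closure in the $\alpha$-Hölder rough path metric. The iterated integrals and $X$ extend continuously to $\Omega$. The Stratonovich lift of $(t,W_t)$, with $W$ a $d$-dimensional Brownian motion, has a law $\mathbb W$ on $\Omega$. Under $\mathbb W$, (1.1) is the Stratonovich equation.

For an interval $I\subset[0,1]$, we put
$$\rho_I=\sup_{s<t\text{ in }I}\ \max_{|w|\in\{1,2\}}\frac{|S^w_{s,t}|^{1/|w|}}{(t-s)^\alpha},\qquad \rho=\rho_{[0,1]}\ge1 .$$
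Two laws $P,Q$ on $\Omega$ *agree up to degree $m$* if every $S^w$ with $\|w\|\le m$ is integrable under both and has the same mean. A *cubature formula of degree $m$* is a finitely supported law that agrees with $\mathbb W$ up to degree $m$. For a fixed $A>0$, we will impose the condition
$$\mathbb E_Q[\rho]\le A\,m^A.\tag{1.2}$$

### 1.2. Main results

For $r=j+\gamma$ with $j\in\mathbb N_0$ and $\gamma\in(0,1]$, let $\|f\|_{C^r}$ be the sum of the supremum norms of the derivatives up to order $j$ and the $\gamma$-Hölder seminorms of the derivatives of order $j$.

#### Convergence in the degree

**Theorem 1.1.** *Let $r,A>0$. There is a constant $C$ such that, for every $m\in\mathbb N$, every law $Q$ that agrees with $\mathbb W$ up to degree $m$ and satisfies (1.2), and every $f\in C^r$,*
$$\bigl|\mathbb E_Q[f(X_1)]-\mathbb E_{\mathbb W}[f(X_1)]\bigr|\le C\,m^{-r/2}\,\|f\|_{C^r}.$$

**Corollary 1.2.** *Let $Q$ be as in Theorem 1.1.*

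(a) *If $\mathbb E_Q[\rho^3]\le Am^A$, then the laws of $X_1$ under $Q$ and $\mathbb W$ have Wasserstein-1 distance at most $Cm^{-1/2}$.*

(b) *Let $\mathcal B$ be a Borel set with $\mathbb W(\operatorname{dist}(X_1,\partial\mathcal B)\le\delta)\le L\delta$ for all $\delta>0$. Then, for every $\varepsilon>0$,*
$$|Q(X_1\in\mathcal B)-\mathbb W(X_1\in\mathcal B)|\le C_{\varepsilon,L}\,m^{-1/2+\varepsilon}.$$

**Remark 1.3.** One has $\rho^2\le\int_0^1|\dot\omega_t|^2\,\mathrm dt$, so (1.2) holds for formulae whose mean energy is polynomial in $m$. In particular, it holds for all formulae supported on walks with $N$ steps of size $N^{-1/2}$, as used in [17], provided that $N$ is polynomial in $m$. The theorem bounds the error in terms of the degree. Since the known constructions use exponentially many paths in $m$, it does not give a better worst case complexity than Monte Carlo.

#### Optimality

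The next theorem shows that formulae satisfying (1.2) exist in every degree and that the orders in Theorem 1.1 and Corollary 1.2(a) cannot be improved.

**Theorem 1.4.** *There are $A>0$ and cubature formulae $Q_m$ of degree $m\in\mathbb N$, supported on $\mathcal P$, such that $\mathbb E_{Q_m}[\rho^3]\le A$ and, for $X=\omega^1$ and every $r>0$,*
$$\sup_{\|f\|_{C^r}\le1}\bigl|\mathbb E_{Q_m}[f(X_1)]-\mathbb E_{\mathbb W}[f(X_1)]\bigr|\ge c_r\,m^{-r/2}$$
*with $c_r>0$ independent of $m$.*

Condition (1.2) cannot be dropped, even for entire data.

**Theorem 1.5.** *Let $d=n=2$, $x_0=0$, $V_0=0$, $V_1=(1,0)$, $V_2(x)=(0,\cos x_1)$ and $f(x)=\cos x_2$. For every $m$, there is a cubature formula $Q$ of degree $m$, supported on $\mathcal P$, with $|\mathbb E_Q[f(X_1)]-\mathbb E_{\mathbb W}[f(X_1)]|>1$.*

#### Limited independence

Given random signs $(\xi^i_j)_{1\le i\le d,\,1\le j\le N}$, let $\omega^i$ be linear on each interval $[(j-1)/N,j/N]$, with increment $\xi^i_j/\sqrt N$. We write $P_N$ for the law of $\omega$ when the signs are independent and symmetric.

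**Theorem 1.6.** *For every $r>0$, there is a constant $C$ such that the following holds for all $m,N\in\mathbb N$. If $Q$ is the law of $\omega$ for symmetric signs any $m$ of which are independent, then*
$$\bigl|\mathbb E_Q[f(X_1)]-\mathbb E_{P_N}[f(X_1)]\bigr|\le C\,m^{-r/2}\,\|f\|_{C^r}.$$

This covers the orthogonal arrays from which the construction in [17] starts. Related bounds are known for threshold functions of linear and quadratic forms in the signs [10, 11]. On the other hand, such walks can differ strongly from the simple random walk in other respects [4].

#### The moment problem

Call an interval $I$ *admissible* if $\rho_I|I|^\alpha\le1$. Let $\mathcal N$ be the least number of admissible intervals into which $[0,1]$ can be divided, and put $\Gamma=\rho\,e^{\mathcal N}$. The count $\mathcal N$ is a Hölder variant of the one introduced by Cass, Litterer and Lyons [6].

**Definition 1.7.** A law $P$ on $\Omega$ is *regular* if

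- (R1) there is $c_P$ with $|\mathbb E_P[S^w_{t,1}]|\le c_P^{|w|}/\sqrt{|w|!}$ for all $w$ and $t$, and
- (R2) $\mathbb E_P[\Gamma^q]<\infty$ for all $q>0$.

**Theorem 1.8.** *Theorem 1.1 remains true when $\mathbb W$ is replaced by any regular law $P$. The constant depends on $P$ only through upper bounds for $c_P$ and the moments in (R2).*

Two ingredients of the proof have precursors. Smoothing a test function and dominating a remainder by a polynomial is the method of [11]. Developing a path by bounded skew-symmetric operators is central to [7].

In Section 2, we treat band-limited test functions, which is the main part of the work. Section 3 deduces the upper bounds, and Section 4 contains the proofs of Theorems 1.4 and 1.5. The Appendix collects the facts on rough paths that we use and an elementary lemma on partitions.

## 2. Band-limited test functions

In this section, $P$ is regular, and $Q$ agrees with $P$ up to degree $m$ and satisfies (1.2). A bounded function $g$ is *$\lambda$-band-limited* if its Fourier transform is supported in the centred ball of radius $\lambda$. In that case $\|\partial^\gamma g\|_\infty\le\lambda^{|\gamma|}\|g\|_\infty$, by Bernstein's inequality.

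**Proposition 2.1.** *For every $q>0$, there is $C$ such that, for $1\le\lambda\le\sqrt m$ and every $\lambda$-band-limited $g$ with $\|g\|_\infty\le1$,*
$$\bigl|\mathbb E_Q[g(X_1)]-\mathbb E_P[g(X_1)]\bigr|\le C(\lambda/\sqrt m)^q.$$

We first explain the strategy and fix the notation. Three intermediate results are then stated, and proved in the subsections below.

Let $\Phi_{s,t}$ be the flow of (1.1). We approximate the whole function $(t,x)\mapsto g(\Phi_{t,1}(x))$ by a polynomial in the signature. The extent to which this polynomial fails to solve the transport equation is measured by a Sobolev norm. The square of that norm is again a polynomial, so it has the same mean under $P$ and $Q$. To obtain the exact order, we first damp the trajectories along which the flow stretches.

**Parameters.** We put
$$K=(\sqrt m/\lambda)^{1/8},\qquad \Lambda=\lambda K^6=\sqrt m/K^2,\qquad\kappa=m^{1/8},\qquad\ell=\lfloor(m-2)/4\rfloor .$$
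We may assume that $K\ge K_0$ for a large constant $K_0\ge2$, since the proposition is trivial otherwise. Note that $K^2\le\kappa$, $\Lambda\ge m^{3/8}$ and $m\ge K_0^{16}$.

Constants $C$, also in exponents, may change from line to line and may depend on orders of derivatives and on $q$. They never depend on $m,\lambda,g,Q,\omega$ or on time variables. A quantity is *moderate* if it is bounded by $C(m\Gamma)^C$. It is *negligible* if, for every $q$, it is bounded by $C\Gamma^Cm^{-q}$. By (R2), all $P$-moments of a negligible quantity are $O(m^{-q})$ for every $q$.

**The lifted flow.** Let $D=n+n^2+1$, and write $z=(x,J,y)\in\mathbb R^n\times\mathbb R^{n\times n}\times\mathbb R=\mathbb R^D$. Matrices carry the Frobenius norm. The vector fields
$$Y_i(z)=\bigl(V_i(x),\,-J\,\nabla V_i(x),\,(n-1)\,y\operatorname{div}V_i(x)\bigr)$$
are divergence free and generate the volume preserving flow
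$$\Psi_{s,t}(z)=\bigl(\Phi_{s,t}(x),\,J\,\nabla\Phi_{s,t}(x)^{-1},\,y\,(\det\nabla\Phi_{s,t}(x))^{n-1}\bigr).$$
By Lemma A.2, there is $c_0\in(0,1)$ such that, for all multi-indices $\beta$,
$$|\Psi_{s,t}^{-1}(z)|+|\partial^\beta\Psi_{s,t}(z)|\le C\Gamma^C(1+|z|),\tag{2.1}$$
$$|\Psi_{s,t}(z)-z|\le(1+|z|)/8\qquad\text{if }\rho\,(t-s)^\alpha\le c_0.\tag{2.2}$$

**Damping.** Fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. Put $\theta_R(z)=\theta(|z|/R)$ and
$$\chi(z)=\theta_K(z)\,\theta(|J^{-1}|/K),\qquad\psi=\kappa(1-\theta_K),\qquad F(z)=g(x)\chi(z),$$
with $\chi(z)=0$ for singular $J$. The operators
$$U_{s,t}\varphi(z)=\varphi(\Psi_{s,t}(z))\exp\Bigl(-\int_s^t\psi(\Psi_{s,v}(z))\,\mathrm dv\Bigr)$$
satisfy $U_{s,t}U_{t,v}=U_{s,v}$ and are contractions in $L^\infty$ and in $L^2$. We define
$$a_t=U_{t,1}\chi,\qquad u_t(z)=U_{t,1}F(z)=g(\Phi_{t,1}(x))\,a_t(z).$$
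The corresponding differential operators are $L_0=Y_0-\psi$ and $L_i=Y_i$ for $i\ge1$. We write $L_w=L_{w_1}\cdots L_{w_j}$, and likewise for other families of operators.

**Truncation.** Fix an even real Schwartz function $k$ on $\mathbb R^D$ whose Fourier transform has compact support, takes values in $[0,1]$ and equals $1$ on the ball of radius $2$. Let
$$\Pi\varphi(z)=\int k(v)\,\varphi(z+v/\Lambda)\,\mathrm dv,\qquad\zeta=\theta_{4K},\qquad M=\zeta\,\Pi\,\zeta,\qquad B_i=ML_iM .$$
We write $\|\cdot\|$ for the norm of the real space $L^2(\mathbb R^D)$ and for the operator norm on it. The operator $M$ is a self-adjoint contraction. Further, $M\varphi$ is supported in the ball of radius $8K$ and satisfies $\|M\varphi\|_{H^\sigma}\le C\Lambda^\sigma\|\varphi\|$ for every $\sigma\ge0$. On that ball $|Y_i|\le CK$, so
$$\|B_i\|\le C(K\Lambda+\kappa)\le C\sqrt m/K.\tag{2.3}$$
Since $\operatorname{div}Y_i=0$ and $\psi\ge0$,
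$$\langle B_0\varphi,\varphi\rangle\le0\qquad\text{and}\qquad\langle B_i\varphi,\varphi\rangle=0\quad\text{for }i\ge1.\tag{2.4}$$
Finally, we set
$$p^j_t=\sum_{|w|=j}S^w_{t,1}B_wF,\qquad p_t=\sum_{j=0}^\ell p_t^j,\qquad\varepsilon_t^2=\sum_{j=0}^\ell4^{j-\ell}\|p^j_t\|^2 .$$
Note that $p_1=u_1=F$ and $\|u_t\|\le\|F\|\le Cm^C$.

**Proposition 2.2.** *The function $u_t$ is supported in a centred ball of moderate radius, and each of its derivatives has moderate supremum norm. For $|w|\le2$ and $\sigma\ge0$, the $H^\sigma$-norms of*
$$(M-1)L_wu_t,\qquad(B_w-L_w)u_t\qquad\text{and}\qquad(L_wM-MB_w)u_t$$
*are negligible.*

**Proposition 2.3.** *For every $q$, one has $\sup_t\mathbb E_P[\varepsilon_t^4]\le Cm^{-q}$ and $\mathbb E_P[\sup_t\|p_t-u_t\|^2]\le Cm^{-q}$.*

**Proposition 2.4.** *Let $z_0=(x_0,\mathrm{Id},0)$. For every $q$, one has $|\mathbb E_Q[u_0(z_0)]-\mathbb E_P[u_0(z_0)]|\le Cm^{-q}$.*

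*Proof of Proposition 2.1.* We have $u_0(z_0)=g(X_1)a_0(z_0)$ and $0\le a_0\le1$. Applying Proposition 2.4 to $g$ and to the constant function $1$ gives
$$\begin{aligned}|\mathbb E_Q[g(X_1)]-\mathbb E_P[g(X_1)]|&\le Cm^{-q}+\mathbb E_Q[1-a_0(z_0)]+\mathbb E_P[1-a_0(z_0)]\\&\le Cm^{-q}+2\,\mathbb E_P[1-a_0(z_0)].\end{aligned}$$
If $\sup_t|\Psi_{0,t}(z_0)|\le K$ and $|\nabla\Phi_{0,1}(x_0)|\le K$, then $a_0(z_0)=1$. By (2.1) and Lemma A.2, the last expectation is therefore at most $P(C\Gamma^C>K)$. By (R2), this is at most $CK^{-8q}=C(\lambda/\sqrt m)^q$. ∎

### 2.1. The damped solution is localised (Proposition 2.2)

Fix $t$ and write $\Phi=\Phi_{t,1}$.

*1st step.* We describe the support of $a_t$. Let $z\in\operatorname{supp}a_t$. Then $|\Psi_{t,1}(z)|\le2K$, and the matrix $J_1=J\nabla\Phi(x)^{-1}$ is invertible with $|J_1^{-1}|\le2K$. By (2.1) and the identity $\nabla\Phi(x)=J_1^{-1}J$,
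$$|z|\le C\Gamma^CK\qquad\text{and}\qquad|\nabla\Phi(x)|\le2K|z|.\tag{2.5}$$

Let $\eta(z)=\exp(-\int_t^1\psi(\Psi_{t,v}(z))\,\mathrm dv)$, and suppose in addition that $|z|\ge4K$. By (2.2), the trajectory from $z$ stays outside the ball of radius $2K$ for a time $(c_0/\rho)^{1/\alpha}$. This time is less than $1-t$, since the trajectory ends in that ball. Hence
$$\eta(z)\le\exp\bigl(-\kappa\,(c_0/\rho)^{1/\alpha}\bigr),\tag{2.6}$$
which is negligible.

*2nd step.* We call $b$ an *amplitude* if $\operatorname{supp}b\subset\operatorname{supp}a_t$ and, with a constant $C_0$ not depending on $\beta$,
$$|\partial^\beta b(z)|\le C\Gamma^Cm^{C_0+|\beta|/8}\,\eta(z)\qquad\text{for all }\beta.\tag{2.7}$$

The function $J\mapsto\theta(|J^{-1}|)$ has bounded derivatives of all orders, and $\chi$ contains its value at $KJ$. So the derivatives of order $j$ of $\chi$ are bounded by $CK^j$. Those of $\psi$ are bounded by $C\kappa K^{-j}$. On $\operatorname{supp}a_t$, all derivatives of $\Psi_{t,v}$ are bounded by $C\Gamma^CK$. Since $K^2\le\kappa=m^{1/8}$, the chain rule shows that $a_t$ is an amplitude. Together with (2.5), this proves the first sentence of the proposition.

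By the product rule, $L_wu_t$ with $|w|\le2$ is a sum of a bounded number of functions
$$\varphi(z)=\tilde g(\Phi(x))\,b(z),$$
where $b$ is an amplitude and $\tilde g=\lambda^{-|\gamma|}\partial^\gamma g$ is $\lambda$-band-limited and bounded by $1$. For such a function,
$$(M-1)\varphi=\zeta\,\bigl(\Pi(\zeta\varphi)-\zeta\varphi\bigr)+(\zeta^2-1)\varphi.\tag{2.8}$$
By (2.6) and (2.7), the second term is negligible in supremum norm.

*3rd step.* We show the same for the first term, by a variant of the method of nonstationary phase. Fix $z$. For $v\in\mathbb R^D$ with $x$-component $v'$, and for $\tau\in[0,1]$, let
$$\Delta(\tau)=\Phi(x+\tau v'/\Lambda)-\Phi(x)-\tau\nabla\Phi(x)v'/\Lambda,$$
$$G(\tau,v)=\tilde g\bigl(\Phi(x)+\nabla\Phi(x)v'/\Lambda+\Delta(\tau)\bigr)\,(\zeta b)(z+\tau v/\Lambda).$$
Then $\Pi(\zeta\varphi)(z)=\int k(v)G(1,v)\,\mathrm dv$ and $G(0,0)=(\zeta\varphi)(z)$.

For $i\ge1$, we have $|\Delta^{(i)}(\tau)|\le C\Gamma^C(1+|v|)^{2i}\Lambda^{-\max(i,2)}$. Since $\lambda\le\Lambda$, it follows that
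$$\lambda|\Delta^{(i)}(\tau)|\le C\Gamma^C(1+|v|)^{2i}\Lambda^{-i/2}.$$
We combine this with Bernstein's inequality, (2.7) and $\Lambda\ge m^{3/8}$ to get
$$|\partial_\tau^jG(\tau,v)|\le C\Gamma^Cm^{C_0-j/8}(1+|v|)^{2j}.\tag{2.9}$$

The function $v\mapsto\partial_\tau^jG(0,v)$ is a finite sum of homogeneous polynomials of degree $j$, each multiplied by a derivative of $\tilde g$ at $\Phi(x)+\nabla\Phi(x)v'/\Lambda$. It vanishes identically unless $z\in\operatorname{supp}(\zeta b)$. In that case $|\nabla\Phi(x)|\le16K^2$ by (2.5), so its Fourier transform is supported in the ball of radius $16K^2\lambda/\Lambda\le1$. In both cases, its integral against $k$ equals its value at $v=0$. This value is $(\zeta\varphi)(z)$ for $j=0$, and zero for $j\ge1$. Taylor's formula in $\tau$ and (2.9) now yield, for every $j\geq 1$,
$$|\Pi(\zeta\varphi)(z)-(\zeta\varphi)(z)|\le C\Gamma^Cm^{C_0-j/8}.$$

*4th step.* The function (2.8) is negligible in supremum norm and is supported in a ball of moderate radius. Hence its $L^2$-norm is negligible. Its $H^{2\sigma}$-norm is moderate, so its $H^\sigma$-norm is negligible by interpolation.

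Write $\varphi\approx\varphi'$ if the difference is supported in a centred ball of moderate radius and all its Sobolev norms are negligible. The operators $M$ and $L_i$ preserve this relation, and we have shown that $ML_wu_t\approx L_wu_t$ for $|w|\le2$. Consequently,
$$B_iu_t\approx ML_iu_t\approx L_iu_t,\qquad B_jB_iu_t\approx ML_jML_iu_t\approx ML_jL_iu_t\approx L_jL_iu_t .$$
Finally, $L_wMu_t\approx L_wu_t\approx ML_wu_t\approx MB_wu_t$. ∎

### 2.2. Approximation under the reference law (Proposition 2.3)

We start with estimates on short intervals, which hold for every $\omega\in\Omega$. Let
$$T^j_{s,t}=\sum_{|w|=j}S^w_{s,t}B_w,\qquad T_{s,t}=\sum_{j\ge0}T^j_{s,t}.$$

**Lemma 2.5.** *There is $c_1>0$ such that the following holds whenever $R\ge1$ and $Rm\rho\,(t-s)^\alpha\le c_1$.*

(a) *If $\varphi$ is smooth and supported in the ball of radius $R$, then $U_{s,t}\varphi-\sum_{|w|\le2}S^w_{s,t}L_w\varphi$ is supported in the ball of radius $2R$ and is bounded by $C(Rm\rho)^3(t-s)^{6/5}\|\varphi\|_{C^3}$.*

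(b) *One has $\|T_{s,t}\|\le1$ and $\|T_{s,t}-\sum_{j\le2}T^j_{s,t}\|\le C(m\rho)^3(t-s)^{6/5}$.*

(c) *One has $\|T_{s,t}p_t-p_s\|\le m\,\varepsilon_t$.*

*Proof.* (a) By (2.2), trajectories starting at $|z|\ge2R$ do not reach the support of $\varphi$, and those starting at $|z|\le2R$ stay in the ball of radius $3R$. We may therefore replace $Y_i$ by $\theta_{3R}Y_i$. We adjoin a coordinate $z'$ that starts at $0$ and solves $\mathrm dz'=\psi(z)\,\mathrm dt$. It stays in $[0,1]$, and the extended vector fields have $C^3$-norm at most $CRm$. Now apply Lemma A.2(b) to the function $\varphi(z)\theta(z')e^{-z'}$.

(b) By Lemma A.1 and (2.3),
$$\|T^j_{s,t}\|\le(Cm\rho(t-s)^\alpha)^j\le2^{-j}.$$
This gives convergence of the series and the second bound. For $\omega\in\mathcal P$, we have $-\partial_sT_{s,t}\varphi=\sum_i\dot\omega^i_sB_iT_{s,t}\varphi$. As $\dot\omega^0=1$, (2.4) implies $\|T_{s,t}\varphi\|\le\|\varphi\|$. This extends to $\Omega$ by approximation.

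(c) Chen's identity gives $p_s^j=\sum_{i\le j}T^i_{s,t}p_t^{j-i}$. Hence
$$\|T_{s,t}p_t-p_s\|=\Bigl\|\sum_{j\le\ell}\sum_{i>\ell-j}T^i_{s,t}p^j_t\Bigr\|\le\sum_{j\le\ell}2^{j-\ell}\|p^j_t\|\le\sqrt{\ell+1}\,\varepsilon_t.\qquad∎$$

*Proof of Proposition 2.3. 1st step.* Let $|w|=j$. By the shuffle identity, $(S^w_{t,1})^4$ is a sum of $(4j)!/(j!)^4$ iterated integrals of length $4j$. By (R1) and $(4j)!\le4^{4j}(j!)^4$,
$$\|S^w_{t,1}\|_{L^4(P)}\le(2c_P)^j/\sqrt{j!}.$$
With (2.3), we obtain
$$\|\varepsilon_t^2\|_{L^2(P)}\le\|F\|^2\,4^{-\ell}\sum_{j\geq 0}\frac{(Cm/K^2)^j}{j!}=\|F\|^2\,4^{-\ell}e^{Cm/K^2}\le\|F\|^2\,2^{-\ell},$$
provided that $K_0$ is sufficiently large. This proves the first statement.

*2nd step.* Let $R\ge1$ be the moderate radius from Proposition 2.2, and let $1/h=\lceil(m\Gamma)^c\rceil$. If the constant $c$ is large, Lemma 2.5 applies to all intervals $[s,t]$ of length at most $2h$. On such an interval, Lemma 2.5(a), (b) and Proposition 2.2 give
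$$\|u_s-T_{s,t}u_t\|=\|(U_{s,t}-T_{s,t})u_t\|\le\Xi+C_1(m\Gamma)^{C_1}h^{6/5},$$
where $\Xi$ is negligible and $C_1$ does not depend on $c$.

Given $t<1$, choose a partition $t=t_0<\dots<t_\nu=1$ according to Lemma A.3, applied to the function $s\mapsto\varepsilon_s$. Since $p_1=u_1$ and the operators $T_{t_{j-1},t_j}$ are contractions, Lemma 2.5(c) yields
$$\|p_t-u_t\|\le m\Bigl(\varepsilon_1+h^{-1}\int_0^1\varepsilon_s\,\mathrm ds\Bigr)+2h^{-1}\Xi+2C_1(m\Gamma)^{C_1}h^{1/5}.$$
For given $q$, we take $c\ge5(C_1+q)$, so that the last term is at most $2C_1m^{-q}$. The second term is negligible. The first one is $O(m^{-q})$ in $L^2(P)$, by the first step, (R2) and the Cauchy–Schwarz inequality. ∎

### 2.3. Change of the law (Proposition 2.4)

Fix $\sigma>D/2$ and define the Hilbertian seminorm
$$\delta(\varphi)^2=\sum_{|w|\le2}\|(L_wM-MB_w)\varphi\|_{H^\sigma}^2 .$$
It satisfies $\delta(\varphi)\le Cm^C\|\varphi\|$. We consider the random variables
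$$Z_0=(Mp_0)(z_0),\qquad Z_1=\Bigl(\int_0^1\bigl(\delta(p_t)^2+\varepsilon_t^2\bigr)\mathrm dt\Bigr)^{1/2},\qquad Z_2=\Bigl(\int_0^1\|p_t\|^2\,\mathrm dt\Bigr)^{1/2}.$$

*1st step.* We transfer moments from $P$ to $Q$. By Lemma A.1,
$$\int_0^1S^w_{t,1}S^{w'}_{t,1}\,\mathrm dt=\sum_vS^{0v},$$
where $v$ runs through the shuffles of $w$ and $w'$. Hence $Z_0$, $Z_0^2$, $Z_1^2$ and $Z_2^2$ are linear combinations, with deterministic coefficients, of iterated integrals over $[0,1]$ of length at most $2\ell+1$. These have degree at most $4\ell+2\le m$. So the four variables have the same means under $P$ and $Q$.

We have $\delta(p_t)\le\delta(u_t)+Cm^C\|p_t-u_t\|$ and $|Z_0|\le Cm^C\|p_0\|$. Propositions 2.2 and 2.3 thus imply that, under both laws and for every $q$,
$$\mathbb E[Z_1^2]\le Cm^{-q}\qquad\text{and}\qquad\mathbb E[Z_0^2+Z_2^2]\le C_2m^{C_2},\tag{2.10}$$
with $C_2$ independent of $q$. Further, the deterministic number
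$$\Xi_0=\|F-MF\|_\infty+\delta(F)+\varepsilon_1$$
is $O(m^{-q})$ for every $q$. Here we use Proposition 2.2 with $t=1$ and any fixed path.

*2nd step.* We derive a pathwise bound. Let $1/h\in\mathbb N$ satisfy $8Km\rho\,(2h)^\alpha\le c_1$. For $0\le t-s\le2h$, we write
$$U_{s,t}Mp_t-Mp_s=(U_{s,t}M-MT_{s,t})p_t+M(T_{s,t}p_t-p_s).$$
By Lemma 2.5 with $R=8K$ and Sobolev's embedding,
$$\|U_{s,t}Mp_t-Mp_s\|_\infty\le C(m\rho)^C\bigl(\delta(p_t)+\varepsilon_t+h^{6/5}\|p_t\|\bigr).$$
We apply Lemma A.3 to the function in brackets. For the resulting partition of $[0,1]$,
$$u_0-Mp_0=U_{0,1}(F-MF)+\sum_{j=1}^\nu U_{0,t_{j-1}}\bigl(U_{t_{j-1},t_j}Mp_{t_j}-Mp_{t_{j-1}}\bigr).$$
The operators $U_{0,t}$ are contractions in supremum norm, for every path. Therefore
$$|u_0(z_0)-Z_0|\le C_3(m\rho)^{C_3}\bigl(\Xi_0+h^{-1}Z_1+h^{1/5}(Z_2+\|F\|)\bigr),\tag{2.11}$$
with $C_3$ independent of $h$.

*3rd step.* Let $q$ be given. The following argument applies to both $P$ and $Q$, since $\mathbb E[\rho]\le Cm^A$ under both. We use $|u_0|\le1$, (2.10) and the inequalities of Cauchy–Schwarz and Markov to choose a constant $c$ with
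$$\mathbb E\bigl[|u_0(z_0)-Z_0|\,\mathbf 1_{\{\rho>m^c\}}\bigr]\le Cm^{-q}.$$
Next, we take $h=m^{-c'}$ with an integer $c'$ so large that (2.11) is valid on $\{\rho\le m^c\}$ and that its last term has mean at most $Cm^{-q}$ on this event. For these fixed $c$ and $c'$, the other two terms have mean $O(m^{-q})$ on the same event, by the first step.

Thus $\mathbb E|u_0(z_0)-Z_0|\le Cm^{-q}$ under both laws. Since $\mathbb E_Q[Z_0]=\mathbb E_P[Z_0]$, the proposition follows. ∎

**Remark 2.6.** The agreement of $P$ and $Q$ was used only for the four variables in the first step. By (2.3), the absolute values of their coefficients sum to at most $Cm^C(Cm)^{m/4}$. Hence Theorems 1.1 and 1.8 remain true if the means of the $S^w$ with $\|w\|\le m$ are allowed to differ by $m^{-m}$.

## 3. Proofs of the upper bounds

### 3.1. Proof of Theorem 1.8

The Littlewood–Paley decomposition gives $f=\sum_{j\ge0}f_j$, where $f_j$ is $2^j$-band-limited and $\|f_j\|_\infty\le C2^{-jr}\|f\|_{C^r}$. We use Proposition 2.1 with $q=r+1$ if $2^j\le\sqrt m$, and the trivial bound otherwise. This yields
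$$\begin{aligned}|\mathbb E_Q[f(X_1)]-\mathbb E_P[f(X_1)]|&\le C\|f\|_{C^r}\sum_{j\ge0}2^{-jr}\min\bigl(1,(2^j/\sqrt m)^{r+1}\bigr)\\&\le Cm^{-r/2}\|f\|_{C^r}.\end{aligned}$$
The law $P$ entered Section 2 only through the bounds in (R1) and (R2). ∎

### 3.2. Proofs of Theorems 1.1 and 1.6

Let $W^N$ denote the piecewise linear interpolation of $(t,W_t)$ on the grid of mesh $1/N$.

**Lemma 3.1.** *The laws $\mathbb W$ and $P_N$ are regular, with bounds that do not depend on $N$. Moreover, all moments of $\rho(W^N)$ are bounded in $N$.*

*Proof. 1st step.* Let $\omega$ have law $P_N$, or let $\omega=W^N$. Each $S^w_{s,t}$ is a polynomial with nonnegative coefficients in the independent symmetric increments, so its mean is nonnegative. Further,
$$\sum_{|w|=j}S^w_{s,t}=\frac1{j!}\Bigl(\sum_{i=0}^d(\omega^i_t-\omega^i_s)\Bigr)^j.$$
The sum in brackets is $t-s$ plus a Rademacher or Gaussian sum with variance at most $d\,(t-s)$. By Khintchine's inequality,
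$$0\le\mathbb E[S^w_{s,t}]\le(C\sqrt{t-s})^{|w|}/\sqrt{|w|!}.$$
By Lemma A.1(b), this also holds under $\mathbb W$, which proves (R1).

With the shuffle identity, we get $\|S^w_{s,t}\|_{L^q}\le C_q(t-s)^{|w|/2}$ for $|w|\le2$ and even $q$. By Lemma A.1(c), all moments of $\rho$ are bounded.

*2nd step.* We extend the Brownian motion, or the walk, to $[0,\infty)$ and let
$$\tau=\inf\{t:\rho_{[0,t]}\,t^\alpha\ge1\}.$$
For the walk, we round $\tau$ up to the next multiple of $1/N$. A single step is admissible, so in both cases $[0,\tau]$ is the union of at most two admissible intervals. For $t<1$, we have $\mathbb P(\tau\le t)\le t^\alpha\,\mathbb E[\rho]$. Hence $\mathbb E[e^{-\mu\tau}]\to0$ as $\mu\to\infty$, uniformly in $N$.

By the strong Markov property, restarting at $\tau$ produces independent copies $\tau_1,\tau_2,\dots$ of $\tau$, and
$$\mathbb P(\mathcal N>2j)\le\mathbb P(\tau_1+\dots+\tau_j<1)\le e^\mu\,\mathbb E[e^{-\mu\tau}]^j .$$
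So every exponential moment of $\mathcal N$ is bounded uniformly in $N$, and (R2) follows. ∎

Theorem 1.1 follows from Lemma 3.1 and Theorem 1.8.

For Theorem 1.6, we may assume $m\ge12$. Since $S^w_{s,t}$ is a polynomial of degree at most $|w|$ in the signs, $Q$ and $P_N$ agree up to degree $m$. For the same reason, the moments in Lemma A.1(c) with $q=12$ coincide under $Q$ and $P_N$. Hence $\mathbb E_Q[\rho]\le C$, and Theorem 1.8 applies with a constant independent of $N$. ∎

### 3.3. Proof of Corollary 1.2

(a) Let $f$ be $1$-Lipschitz with $f(0)=0$, and let $\bar f$ be its convolution with a fixed mollifier. Then $\|f-\bar f\|_{C^1}\le C$, so this part contributes $Cm^{-1/2}$.

Put $R=m^{5(A+1)}$. The function $\theta_R\bar f$ has $C^r$-norm at most $C_rR$. It contributes $O(m^{-1/2})$ if we apply Theorem 1.1 with a large $r$.

By Lemma A.2, $|X_1|\le|x_0|+C\mathcal N\le C\rho^{5/2}$. Therefore
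$$|(1-\theta_R)\bar f|(X_1)\le CR^{-1/5}|X_1|^{6/5}\le CR^{-1/5}\rho^3,$$
which has mean $O(1/m)$ under both laws. Kantorovich duality completes the proof.

(b) For $\delta\le1$, choose smooth functions $0\le f_-\le\mathbf 1_{\mathcal B}\le f_+\le1$ that differ only within distance $\delta$ of $\partial\mathcal B$ and satisfy $\|f_\pm\|_{C^r}\le C\delta^{-r}$. The error is then at most $L\delta+C(\delta\sqrt m)^{-r}$. For $\varepsilon\le1/2$, take $\delta=m^{-1/2+\varepsilon}$ and $r=1/(2\varepsilon)$. ∎

## 4. Existence and lower bounds

Fix $m$ and write $\mathbf S=(S^w)_{\|w\|\le m}$. The following lemma turns approximate formulae into exact ones. It rests on a relative interior property that is due to Hayakawa and Tanaka [15].

**Lemma 4.1.** *Let $\mu_N$ be laws on $\mathcal P$ with $\mathbb E_{\mu_N}[\mathbf S]\to\mathbb E_{\mathbb W}[\mathbf S]$. Then there are a finite set $\mathcal P_0\subset\mathcal P$, numbers $\varepsilon_N\to0$ and laws $\nu_N$ on $\mathcal P_0$ such that $(1-\varepsilon_N)\mu_N+\varepsilon_N\nu_N$ agrees with $\mathbb W$ up to degree $m$ for all large $N$.*

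*Proof.* Put $\mathbf s=\mathbb E_{\mathbb W}[\mathbf S]$ and $\mathbf s_N=\mathbb E_{\mu_N}[\mathbf S]$. The point $\mathbf s$ lies in the closure of the convex hull $\mathcal C$ of $\mathbf S(\mathcal P)$.

Suppose that it is not in the relative interior. Then some affine function is nonnegative and not identically zero on $\mathcal C$, and vanishes at $\mathbf s$. Its composition with $\mathbf S$ is continuous and nonnegative on $\Omega$ and has $\mathbb W$-mean zero. This contradicts the support theorem in Lemma A.1(b).

Hence there is a finite set $\mathcal P_0$ such that the convex hull of $\mathbf S(\mathcal P_0)$ contains a relative neighbourhood of $\mathbf s$. Let $\varepsilon_N=|\mathbf s-\mathbf s_N|^{1/2}+1/N$. For large $N$, this hull contains
$$\mathbf s+\varepsilon_N^{-1}(1-\varepsilon_N)(\mathbf s-\mathbf s_N),$$
and we let $\nu_N$ have this point as its mean of $\mathbf S$. ∎

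By Tchakaloff's theorem [3], a law on $\mathcal P$ can be replaced by a finitely supported one without changing the means of finitely many given integrable functions. It therefore suffices to prove the two theorems with laws on $\mathcal P$ that need not be finitely supported.

### 4.1. Proof of Theorem 1.4

Let $G$ be independent of $W$ and distributed according to the Gauss quadrature rule with $m+2$ nodes for the standard normal law. Let $\mu_N$ be the law of
$$t\mapsto W^N_t+t\,(G-W^1_1)\,e_1,$$
where $e_1$ is the unit vector in the coordinate $\omega^1$. Given the bridge $W^N_t-tW^1_1e_1$, which is independent of $W_1^1$, each component of $\mathbf S$ is a polynomial of degree at most $m$ in the endpoint $\omega_1^1$. Hence
$$\mathbb E_{\mu_N}[\mathbf S]=\mathbb E[\mathbf S(W^N)]\to\mathbb E_{\mathbb W}[\mathbf S].$$
Integration by parts shows that $\rho(\omega+c\,t\,e_1)\le C(\rho(\omega)+|c|)$. Since $\mathbb E[G^4]=3$, Lemma 3.1 gives $\mathbb E_{\mu_N}[\rho^3]\le A/2$ with $A$ independent of $m$ and $N$.

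The nodes $x_j$ are the zeros of a solution of $y''+(m+5/2-x^2/4)y=0$. By Sturm's comparison theorem, they are at least $\pi/\sqrt{m+5/2}\ge m^{-1/2}$ apart. The function
$$f_m(x)=1-\sum_j\theta\bigl(8\sqrt m\,(x-x_j)\bigr)$$
takes values in $[0,1]$, vanishes at the nodes and satisfies $\|f_m\|_{C^r}\le C_rm^{r/2}$. It equals $1$ on a subset of $[-2,2]$ of Lebesgue measure at least $1$. Thus $\mathbb E[f_m(W^1_1)]\ge c$ for an absolute constant $c>0$.

For large $N$, the law $Q$ from Lemma 4.1 satisfies $\mathbb E_Q[\rho^3]\le A$ and $\mathbb E_Q[f_m(\omega^1_1)]\le\varepsilon_N\le c/2$. The theorem follows by normalising $f_m$. ∎

### 4.2. Proof of Theorem 1.5

We construct a planar path that is invisible up to degree $m$. Let $\gamma_1$ be the segment with increment $(0,2^{-m}\pi)$ and let $\eta$ be the segment with increment $(\pi,0)$. Define $\gamma_{j+1}$ as the concatenation of $\gamma_j$, $\eta$, the reversal of $\gamma_j$ and the reversal of $\eta$.

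By Chen's identity, the signature of $\gamma_{j+1}$ is the group commutator of the signatures of $\gamma_j$ and $\eta$. By induction, all iterated integrals of $\gamma_{m+1}$ of length $1,\dots,m$ vanish.

On the other hand, let $I_j=\int\cos(\gamma_j^1)\,\mathrm d\gamma_j^2$. The first coordinate of each $\gamma_j$ starts and ends at $0$. Both the reversal and the shift by $\pi$ change the sign of the integral, so $I_{j+1}=2I_j$ and $I_{m+1}=\pi$.

Let $\mu_N$ be the law of the path that runs through $\gamma_{m+1}$ during $[0,1/N]$ and then performs the first $N-1$ steps of $W^N$. The iterated integrals over $[0,1/N]$ that contain the letter $0$ tend to zero as $N\to\infty$. By Chen's identity, $\mathbb E_{\mu_N}[\mathbf S]\to\mathbb E_{\mathbb W}[\mathbf S]$.

Given $\omega^1$, the second component of $X_1$ is normal with variance at most $1$. Its mean is $0$ under $\mathbb W$ and $\pi$ under $\mu_N$. Therefore
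$$\mathbb E_{\mathbb W}[f(X_1)]\ge e^{-1/2}\qquad\text{and}\qquad\mathbb E_{\mu_N}[f(X_1)]\le-e^{-1/2}.$$
Since $2e^{-1/2}>1$, the statement follows from Lemma 4.1. ∎

## Appendix

### A.1. Rough paths

The statements in this subsection are standard. We refer to Lyons [20] and Friz and Victoir [14, Chapters 7, 9–11 and 13].

**Lemma A.1.** (a) *For $\omega\in\Omega$, one has Chen's identity*
$$S^w_{s,v}=\sum_{w=w'w''}S^{w'}_{s,t}S^{w''}_{t,v}\qquad(s\le t\le v),$$
*and the shuffle identity, which expresses $S^w_{s,t}S^{w'}_{s,t}$ as the sum of the iterated integrals over all shuffles of $w$ and $w'$. Moreover, with $C$ depending only on $d$,*
$$\int_0^1S^w_{t,1}\,\mathrm dt=S^{0w}\qquad\text{and}\qquad|S^w_{s,t}|\le(C\rho\,(t-s)^\alpha)^{|w|}.$$

(b) *The iterated integrals of $W^N$ converge to those of Brownian motion in every $L^q$, and the support of $\mathbb W$ is $\Omega$.*

(c) *Let $q>10$. If a random element of $\Omega$ satisfies $\|S^w_{s,t}\|_{L^{q/|w|}}\le L(t-s)^{|w|/2}$ for $|w|\in\{1,2\}$ and all $s<t$, then $\mathbb E[\rho^q]\le C(q,d,L)$.*

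Part (c) is Kolmogorov's criterion for rough paths [13, Theorem 3.1].

**Lemma A.2.** (a) *The maps $\Phi_{s,t}$ are smooth diffeomorphisms. If $I=[s,t]$ is admissible, then for every multi-index $\beta$,*
$$\|\partial^\beta(\Phi_{s,t}-\mathrm{id})\|_\infty+\|\partial^\beta(\Phi_{s,t}^{-1}-\mathrm{id})\|_\infty\le C_\beta\,\rho_I|I|^\alpha .$$
*For arbitrary $s\le t$, one has $|\Phi_{s,t}(x)-x|\le C\mathcal N$, and each derivative of positive order of $\Phi_{s,t}$ and $\Phi_{s,t}^{-1}$ is bounded by $Ce^{C\mathcal N}$.*

(b) *Let $\tilde Y_0,\dots,\tilde Y_d$ be vector fields with $C^3$-norm at most $b$, and let $Z$ solve the corresponding equation driven by $\omega$. If $b\rho\,(t-s)^\alpha\le1$, then*
$$\Bigl|\varphi(Z_t)-\sum_{|w|\le2}S^w_{s,t}\,\tilde Y_w\varphi(Z_s)\Bigr|\le C\|\varphi\|_{C^3}\bigl(b\rho\,(t-s)^\alpha\bigr)^3,$$
*with $C$ depending only on the dimensions.*

The bounds for arbitrary $s\le t$ in (a) follow from the first one by composing at most $\mathcal N$ maps. For coordinate functions, (b) is Davie's estimate [9]; see [14, Chapter 10]. The general case follows from it by Taylor's formula and the shuffle identity.

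### A.2. Choice of partitions

**Lemma A.3.** *Let $\Theta:[0,1]\to[0,\infty)$ be continuous, $t\in[0,1)$ and $1/h\in\mathbb N$. There is a partition $t=t_0<\dots<t_\nu=1$ with mesh at most $2h$ and $\nu\le2/h$ such that*
$$\sum_{j=1}^\nu\Theta(t_j)\le\Theta(1)+h^{-1}\int_0^1\Theta(s)\,\mathrm ds .$$

*Proof.* In each interval $((i-1)h,ih)$, choose a point at which $\Theta$ does not exceed its average over that interval. Keep the points to the right of $t$, and add $t$ and $1$. ∎
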